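\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\sM}{\mathbb{M}}
\newcommand{\wit}{\mathit{wit}}

\begin{document}

\title{The nonexistence of unicorns without Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{unicorn} is a many-sorted theory that is stably infinite and strongly
finitely witnessable without being smooth. Przybocki, Toledo, Zohar, and Barrett
showed that there are no unicorns over countable signatures, using two
generalizations of Ramsey's theorem and several inductions over the sorts. We
give a short proof that needs none of these. It takes an iterated limit of finite
models along one ultrafilter on $\N$, and its only combinatorial ingredient is
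that a function with finite range is constant on a member of the ultrafilter.
\end{abstract}

\section{Introduction}

If a many-sorted theory has models of all sufficiently large finite sizes, can
each of its sorts be given any infinite cardinality we like? The
L\"owenheim--Skolem theorem does not say, because enlarging one sort may enlarge
the others.

The question arises in satisfiability modulo theories. The Nelson--Oppen
method~\cite{NO} combines decision procedures for two stably infinite theories.
The polite method~\cite{RRZ,JB} makes model-theoretic demands on only one of the
two, which has to be smooth and strongly finitely witnessable. Toledo, Zohar, and
Barrett~\cite{TZB} conjectured that, for strongly finitely witnessable theories,
smoothness already follows from stable infiniteness, and they named the
hypothetical exceptions \emph{unicorns}. Przybocki, Toledo, Zohar, and
Barrett~\cite[Theorem~2]{PTZB} proved the conjecture by answering the question
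above. To our knowledge, theirs is the only proof in the literature.

That proof adds many constants to the signature, along with equations that keep
the constants of a large sort from generating too many elements of a small one.
The hard part is to show that the equations are consistent
\cite[Lemmas~5--9]{PTZB}. Ramsey's theorem is extended first to ordered tuples
and then to families of functions. An induction up the sorts chooses finite sizes
in terms of the resulting Ramsey numbers, and an induction down the sorts chooses
homogeneous sets in which to interpret the constants.

Our proof does without this part. We attach a natural number $a_\alpha$ to each
ordinal $\alpha$ up to some bound. The number $a_\alpha$ interprets the
$\alpha$th constant of each sort, and \emph{a sort that is to have cardinality
$\kappa$ is given a finite size determined by $a_\kappa$}. We then let these
numbers tend to infinity along an ultrafilter, later ones first. The sentences
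that hold in the limit are automatically consistent. Moreover, once $a_\kappa$ is
fixed, a term of such a sort has finitely many possible values, so in the limit
it does not depend on any later number. This leaves only $\kappa$ elements. All
sorts and all arities are treated at once, and no size has to be estimated. We
assume only compactness, Skolem normal form, and the existence of a nonprincipal
ultrafilter on $\N$.

Most of the ingredients are old. We keep from~\cite{PTZB} the reduction to finite
models and the plan of counting Skolem terms by the order pattern of their
constants, which goes back to Ehrenfeucht and Mostowski~\cite{EM}. The use of an
iterated ultrafilter in place of Ramsey's theorem is due to
Gaifman~\cite{Gaifman}; see Enayat, Kaufmann, and McKenzie~\cite{EKM} for an
exposition. Making bounded functions constant is also the idea behind the end
extensions of MacDowell and Specker~\cite{MS}, and the opening question is a
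relative of the two-cardinal theorems of Vaught~\cite{Vaught} and
Shelah~\cite{Shelah}. None of these results is assumed below. Our contribution is
to place the sizes of the finite models in the same iteration as the constants.

Section~\ref{sec-prelim} fixes the terminology. Section~\ref{sec-main} contains
the whole proof that unicorns do not exist. Section~\ref{sec-infinite}, which
that proof does not need, treats infinitely many sorts and thereby recovers
\cite[Theorem~3]{PTZB} as well. Section~\ref{sec-conclusion} concludes.

\section{Preliminaries}\label{sec-prelim}

\subsection{Many-sorted logic}

Our conventions are those of~\cite{PTZB}. A signature $\Sigma$ is
\emph{countable} if it has countably many sorts and symbols. A structure $\sA$
gives each sort $\sigma$ a nonempty domain $\sigma^{\sA}$, and an
\emph{interpretation} is a structure together with values for the variables. A
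\emph{theory} $\T$ is a set of sentences, and a \emph{$\T$-interpretation} is an
interpretation satisfying them. A term is \emph{ground} if it has no variables.

For a set $S$ of sorts, the \emph{$S$-size} of a structure or interpretation is
the function that sends each $\sigma\in S$ to the cardinality of its domain. We
compare such functions pointwise, and we identify each cardinal with the least
ordinal of that cardinality.

We use three standard facts (see~\cite{Manzano} for background on many-sorted
logic).
\begin{description}
\item[Compactness.] A set of sentences has a model if all its finite subsets do.
\item[Skolem normal form.] For every theory $\T$ over a countable signature,
there is a theory consisting of universal sentences, over a larger countable
signature with the same sorts, such that the models of $\T$ are exactly the
reducts of its models.
\item[Ground substructures.] If every sort has a constant, then the values of the
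ground terms in a structure $\sB$ form a substructure $\sB^-$. Every universal
sentence true in $\sB$ is true in $\sB^-$.
\end{description}

\subsection{Properties of theories}

An \emph{arrangement} on a finite set $V$ of variables is given by an equivalence
relation on $V$ that relates only variables of the same sort. It is the
conjunction, over all $x,y\in V$ of the same sort, of $x=y$ if they are related
and of $\neg(x=y)$ if they are not.

\begin{definition}
Let $\T$ be a theory and $S$ a set of sorts, and let $\varphi$ range over
quantifier-free formulas. With respect to $S$, the theory $\T$ is:
\begin{itemize}
\item \emph{stably infinite} if each $\T$-satisfiable $\varphi$ holds in a
$\T$-interpretation where all sorts in $S$ are infinite;
\item \emph{smooth} if, whenever $\varphi$ holds in a $\T$-interpretation of
$S$-size $\mu$, it holds in one of $S$-size $\kappa$ for every cardinal-valued
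function $\kappa\ge\mu$ on $S$;
\item \emph{strongly finitely witnessable} if $S$ is finite and some computable
map $\wit$ from quantifier-free formulas to quantifier-free formulas satisfies
the following for all $\varphi$:
\begin{enumerate}
\item[(i)] $\varphi$ is $\T$-equivalent to $\exists\bar w.\,\wit(\varphi)$, where
$\bar w$ lists the variables of $\wit(\varphi)$ that are not in $\varphi$;
\item[(ii)] for each arrangement $\delta$, if $\wit(\varphi)\wedge\delta$ is
$\T$-satisfiable, then it holds in a $\T$-interpretation where every element of
every sort in $S$ is the value of a variable of $\wit(\varphi)\wedge\delta$.
\end{enumerate}
\end{itemize}
\end{definition}

\section{Unicorns do not exist}\label{sec-main}

Our goal is the following theorem, which is \cite[Theorem~2]{PTZB}.

\begin{theorem}\label{thm-main}
Over a countable signature, every theory that is stably infinite and strongly
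finitely witnessable with respect to a set $S$ of sorts is smooth with respect
to $S$.
\end{theorem}

The two hypotheses serve only to supply finite sizes. This step is known
\cite{TZB,TZB2} (see also \cite[Lemmas~3 and~4]{PTZB}), and we include the
argument.

\begin{lemma}\label{lem-finite}
Let $\T$ be stably infinite and strongly finitely witnessable with respect to
$S$, and let the quantifier-free formula $\varphi$ hold in a $\T$-interpretation
$\A$ of $S$-size $\mu$. There is $m:S\to\N$ with $m\le\mu$ such that, for every
$n:S\to\N$ with $n\ge m$, $\varphi$ holds in a $\T$-interpretation of
$S$-size~$n$.
\end{lemma}

\begin{proof}
By (i), after changing the values of $\bar w$ we may assume
$\A\vDash\wit(\varphi)$. Let $V$ be the set of variables of $\wit(\varphi)$ with
sorts in $S$, let $\delta$ be the arrangement on $V$ that holds in $\A$, and let
$m(\sigma)$ be its number of classes of sort $\sigma$. Then $m\le\mu$.

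Let $n\ge m$. By stable infiniteness, $\wit(\varphi)\wedge\delta$ holds in a
$\T$-interpretation where all sorts in $S$ are infinite. There, for each
$\sigma\in S$, give $n(\sigma)-m(\sigma)$ fresh variables of sort $\sigma$ values
that differ from each other and from the values of $V$. The resulting arrangement
$\delta'$ on $V$ and the fresh variables has $n(\sigma)$ classes of sort
$\sigma$, and $\wit(\varphi)\wedge\delta'$ is $\T$-satisfiable. The
interpretation provided by (ii) has $S$-size $n$, and it satisfies $\varphi$
by~(i).\qed
\end{proof}

It remains to pass from finite sizes to arbitrary ones.

\begin{theorem}\label{thm-transfer}
Let $\T$ be a theory over a countable signature $\Sigma$, let $S$ be a finite set
of sorts, and let $m:S\to\N$. Suppose that $\T$ has a model of $S$-size $n$ for
every $n:S\to\N$ with $n\ge m$. Then $\T$ has a model of $S$-size $\kappa$ for
every cardinal-valued function $\kappa\ge m$ on $S$.
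\end{theorem}

Theorem~\ref{thm-main} follows at once. Given $\varphi$ and $\kappa\ge\mu$ as in
the definition of smoothness, take $m$ from Lemma~\ref{lem-finite}, regard the
variables of $\varphi$ as constants, and apply Theorem~\ref{thm-transfer} to
$\T\cup\{\varphi\}$. We now prove Theorem~\ref{thm-transfer}.

\subsection{Motivating the construction}

Say we want sorts $\sigma$ and $\tau$ to have cardinalities $\aleph_0$ and
$\aleph_1$, and there is a function symbol $h:\tau\times\tau\to\sigma$. If we add
distinct constants $c_\alpha$ of sort $\tau$ for $\alpha<\omega_1$, the terms
$h(c_\alpha,c_\beta)$ threaten to make $\sigma$ uncountable.

Consider a finite model in which the size of $\sigma$ is determined by a number
$a_\omega$, the size of $\tau$ is determined by $a_{\omega_1}$, and $c_\alpha$
denotes the element numbered $a_\alpha$. For $\omega<\alpha<\beta<\omega_1$, the
value of $h(c_\alpha,c_\beta)$ is
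\[
  f(a_\omega,a_\alpha,a_\beta,a_{\omega_1})
\]
for a function $f$ that does not depend on $\alpha$ and $\beta$. When $a_\omega$
is fixed, this value lies in a fixed finite set. So we can take its limit along
an ultrafilter in $a_{\omega_1}$, then in $a_\beta$, and then in $a_\alpha$. What
remains is a function $g(a_\omega)$ in which $\alpha$ and $\beta$ no longer
appear. In the limit, therefore, these $\aleph_1$ terms all name the same
element. The general proof is this computation for an arbitrary term.

\subsection{Iterated ultrafilter quantifiers}

Fix a nonprincipal ultrafilter $\U$ on $\N$, and write $\U x.\,P(x)$ for
$\{x\in\N:P(x)\}\in\U$. This quantifier is monotone and commutes with finite
conjunctions and disjunctions, and it has no effect when $P$ does not depend
on~$x$.

Given an ordinal $\lambda$, a \emph{point} is a sequence
$a=(a_\alpha)_{\alpha<\lambda}$ of natural numbers. A \emph{condition} is a
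property of points that depends on only finitely many coordinates.

\begin{definition}
A condition $P$ that depends only on the coordinates $\beta_1<\dots<\beta_s$
holds \emph{almost everywhere} (a.e.) if
\[
  \U a_{\beta_1}.\ \U a_{\beta_2}.\ \cdots\ \U a_{\beta_s}.\ P(a).
\]
\end{definition}

Enlarging the list of coordinates only inserts quantifiers that have no effect,
so the choice of list does not matter.

\begin{lemma}\label{lem-ae}
The following hold.
\begin{enumerate}
\item[(a)] If finitely many conditions hold a.e., then they hold together at some
point, and every condition that they jointly imply holds a.e.
\item[(b)] If $\alpha<\beta<\lambda$, then $a_\alpha<a_\beta$ a.e.
\item[(c)] Let $p\le s$, and suppose that $f:\N^s\to\N$ takes finitely many
values whenever its first $p$ arguments are fixed. There is $g:\N^p\to\N$ such
that, for all $\beta_1<\dots<\beta_s<\lambda$,
\[
  f(a_{\beta_1},\dots,a_{\beta_s})=g(a_{\beta_1},\dots,a_{\beta_p})
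  \quad\text{a.e.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use one list of coordinates for all the conditions involved. The
quantifiers commute with conjunction and are monotone, and members of $\U$ are
nonempty. Part (b) holds because $\U$ contains every cofinite set.

For (c), fix $x_1,\dots,x_p$, and let $F$ be the finite set of values that $f$
then takes. The disjunction $\bigvee_{y\in F}f(x_1,\dots,x_s)=y$ is true for all
$x_{p+1},\dots,x_s$. Since the quantifiers commute with finite disjunctions, some
$y\in F$ satisfies
\[
  \U x_{p+1}.\ \cdots\ \U x_s.\ f(x_1,\dots,x_s)=y.
\]
Let $g(x_1,\dots,x_p)$ be this $y$. As $x_1,\dots,x_p$ were arbitrary, we may
prefix the quantifiers $\U x_1.\,\cdots\,\U x_p$, which gives the claim.\qed
\end{proof}

\subsection{The proof of Theorem~\ref{thm-transfer}}\label{sec-proof}

For each $\sigma$ with $\kappa(\sigma)$ finite, add to $\T$ the sentence saying
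that $\sigma$ has exactly $\kappa(\sigma)$ elements, and remove $\sigma$ from
$S$. This preserves the hypothesis, since $\kappa(\sigma)\ge m(\sigma)$. So we
may assume that every $\kappa(\sigma)$ is infinite. By passing to Skolem normal
form and adding constants, we may also assume that $\T$ consists of universal
sentences and that every sort has a constant.

\paragraph{The model.}
For each $n:S\to\N$, fix a model $\sM_n$ of $\T$ in which each $\sigma\in S$ has
domain $\{0,1,\dots,m(\sigma)+n(\sigma)\}$.\footnote{If domains are required to
be disjoint, use a separate copy of $\N$ for each sort.} For $\sigma\in S$ and
$\alpha<\kappa(\sigma)$, introduce a new constant $c_{\sigma,\alpha}$ of sort
$\sigma$, and call $\alpha$ its \emph{index}. Let $\lambda$ be an ordinal greater
than every $\kappa(\sigma)$. For a point $a$, let $\sA_a$ be the expansion of
$\sM_n$ given by
\[
  n(\sigma)=a_{\kappa(\sigma)}
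  \qquad\text{and}\qquad
  c_{\sigma,\alpha}^{\sA_a}=\min\bigl(a_\alpha,\,a_{\kappa(\sigma)}\bigr).
\]
Since $S$ is finite, the truth in $\sA_a$ of a sentence $\psi$ of the enlarged
signature depends on only finitely many coordinates of $a$. We can thus define
\[
  \Gamma=\{\psi : \sA_a\vDash\psi\ \text{a.e.}\}.
\]
By Lemma~\ref{lem-ae}(a) and compactness, $\Gamma$ has a model $\sB$. As $\T$ is
universal and contained in $\Gamma$, the ground substructure $\sB^-$ satisfies
$\T$. Fix $\sigma\in S$. We show that $|\sigma^{\sB^-}|=\kappa(\sigma)$.

\paragraph{The lower bound.}
If $\alpha<\beta<\kappa(\sigma)$, then $a_\alpha<a_\beta<a_{\kappa(\sigma)}$
a.e.\ by Lemma~\ref{lem-ae}(a,b). Hence $\Gamma$ contains
$\neg(c_{\sigma,\alpha}=c_{\sigma,\beta})$, and
$|\sigma^{\sB^-}|\ge\kappa(\sigma)$.

\paragraph{The upper bound.}
Let $t$ be a ground term of sort $\sigma$. List the indices occurring in $t$,
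together with the ordinals $\kappa(\tau)$ for $\tau\in S$, as
$\beta_1<\dots<\beta_s$. Let $q(\tau)$ be the position of $\kappa(\tau)$ in this
list, and put $p=q(\sigma)$. Let $u$ be the $\Sigma$-term obtained from $t$ by
replacing each $c_{\tau,\beta_i}$ with a variable $v_{\tau,i}$. We call $(u,q,s)$
the \emph{shape} of $t$, and we call the shape together with
$(\beta_1,\dots,\beta_p)$ the \emph{label} of $t$.

There are countably many shapes, and $\beta_1,\dots,\beta_p\le\kappa(\sigma)$, so
there are at most $\kappa(\sigma)$ labels. It therefore suffices to show that
$\Gamma$ contains $t=t'$ whenever $t$ and $t'$ have the same label.

Let $f(x_1,\dots,x_s)$ be the value of $u$ in $\sM_n$, where
$n(\tau)=x_{q(\tau)}$ and each $v_{\tau,i}$ has the value
$\min(x_i,x_{q(\tau)})$. The function $f$ depends only on the shape, and
$f(x_1,\dots,x_s)\le m(\sigma)+x_p$ because $u$ has sort $\sigma$. So
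Lemma~\ref{lem-ae}(c) gives a function $g$, which we choose once for each shape,
such that
\[
  t^{\sA_a}=f(a_{\beta_1},\dots,a_{\beta_s})=g(a_{\beta_1},\dots,a_{\beta_p})
  \quad\text{a.e.}
\]
The right-hand side depends on $t$ only through its label. Hence two terms with
the same label are equal in $\sA_a$ a.e., as required.

Thus the reduct of $\sB^-$ to the original signature has $S$-size $\kappa$. This
proves Theorem~\ref{thm-transfer}, and with it Theorem~\ref{thm-main}.\qed

\section{Infinitely many sorts}\label{sec-infinite}

In Theorem~\ref{thm-main}, the set $S$ is finite by the definition of strong
finite witnessability. The intermediate result \cite[Theorem~3]{PTZB} is stated
for arbitrary $S$, and one more use of compactness gives it
too.\footnote{The proof in~\cite{PTZB} enumerates $S$ so that
$\kappa(\sigma_1)\le\kappa(\sigma_2)\le\cdots$. For infinite $S$ this is not
always possible, for instance when infinitely many sorts are to have cardinality
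$\aleph_0$ and another $\aleph_1$. The argument here covers those cases.}

\begin{theorem}\label{thm-infinite}
Theorem~\ref{thm-transfer} also holds when $S$ is infinite.
\end{theorem}

\begin{proof}
Make the same reductions and introduce the same constants as in
Section~\ref{sec-proof}. For a ground term $t$ of sort $\sigma\in S$ with indices
$\alpha_1<\dots<\alpha_r$, let the \emph{profile} of $t$ record:
\begin{enumerate}
\item[(1)] the term obtained by replacing each $c_{\tau,\alpha_i}$ with
$v_{\tau,i}$;
\item[(2)] for all $i$ and all $\tau\in S$, whether $\alpha_i$ is less than,
equal to, or greater than $\kappa(\tau)$;
\item[(3)] those $\alpha_i$ that are at most $\kappa(\sigma)$.
\end{enumerate}
The information about $\alpha_i$ in (2) is determined by the least
$\kappa(\tau)\ge\alpha_i$, if there is one, and by whether it equals $\alpha_i$.
As $S$ is countable, (1) and (2) allow countably many possibilities. So the terms
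of sort $\sigma$ have at most $\kappa(\sigma)$ profiles.

Let $\Delta$ consist of the sentences $\neg(c_{\sigma,\alpha}=c_{\sigma,\beta})$
for $\alpha\ne\beta$ and the equations between terms with the same profile. Given
a finite $\Delta_0\subseteq\Delta$, choose a finite $S_0\subseteq S$ that
contains the sorts of its equations and of its new constants. The hypothesis of
Theorem~\ref{thm-transfer} holds for $S_0$, so we can carry out the construction
of Section~\ref{sec-proof} for $S_0$. There, terms with the same profile have the
same label: (1) and (2) determine the shape, and (3) determines
$\beta_1,\dots,\beta_p$. Hence $\T\cup\Delta_0$ is contained in the satisfiable
set $\Gamma$ constructed for $S_0$. By compactness, $\T\cup\Delta$ has a model.
Its ground substructure satisfies $\T$ and has $S$-size $\kappa$.\qed
\end{proof}

Let a quantifier-free formula $\varphi$ hold in a $\T$-interpretation of $S$-size
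$\mu$. \emph{Stable finiteness} with respect to $S$ says that $\varphi$ then
holds in a $\T$-interpretation of some $S$-size $m:S\to\N$ with $m\le\mu$.
\emph{Finite smoothness}, applied to the latter interpretation, gives one of
every $S$-size $n:S\to\N$ with $n\ge m$. Together they yield the conclusion of
Lemma~\ref{lem-finite}. Applying Theorem~\ref{thm-transfer}
or~\ref{thm-infinite} to $\T\cup\{\varphi\}$, we recover \cite[Theorem~3]{PTZB}.

\begin{corollary}\label{cor-finitely-smooth}
Over a countable signature, every theory that is stably finite and finitely
smooth with respect to a set $S$ of sorts is smooth with respect to $S$.
\end{corollary}

\section{Conclusion}\label{sec-conclusion}

The nonexistence of unicorns follows from one iterated limit of finite models, in
which the size of each sort is indexed by the cardinal that the sort should
reach. The applications to polite and shiny theory combination in~\cite{PTZB}
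rest on Theorem~\ref{thm-main} and Corollary~\ref{cor-finitely-smooth}, so they
no longer depend on Ramsey's theorem either. In Section~\ref{sec-main},
countability of the signature is needed only to count shapes. Some such
restriction is unavoidable in Theorem~\ref{thm-transfer}, since
Corollary~\ref{cor-finitely-smooth} fails over uncountable signatures even with a
single sort \cite[Theorem~7]{PTZ}.

\end{document}
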